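\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}{\textup{Tr}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{\textbf{A short proof of the minimality of\\
linear codes from partial difference sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tao, Feng and Li proved that the linear code defined by the characteristic
function of an $\F_q^*$-invariant partial difference set is minimal if the
eigenvalues of the set satisfy two basic conditions and one of three further
inequalities. We give a short proof of their theorem by counting points on
hyperplanes. The proof uses none of the three inequalities, and it shows that
the two basic conditions are necessary as well as sufficient. Together they
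say that the characteristic function is constant on no affine hyperplane.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\cC$ be a linear code over the finite field $\F_q$. For $c,c'\in\cC$, we
write $c'\preceq c$, and say that $c$ \textit{covers} $c'$, if $c'$ vanishes in
every coordinate where $c$ does. A codeword is \textit{minimal} if it covers
nothing but its own scalar multiples, and $\cC$ is \textit{minimal} if all of
its codewords are. Interest in this property goes back to Massey's work on
secret sharing \cite{Massey}.

Ashikhmin and Barg \cite{AB} showed that a code is minimal when the ratio of its
smallest nonzero weight to its largest exceeds $(q-1)/q$. Exact criteria were
later found in terms of weights \cite{DHZ,HDZ} and in terms of spanning
properties of hyperplane sections \cite{LWC}. Many minimal codes beyond the
reach of the Ashikhmin--Barg test have the following form, cf.\
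\cite{DHZ,HDZ,MQRT,Sorci}. For $D\subseteq\F_{q^m}^*$, let
$f_D:\F_{q^m}\to\F_q$ be $1$ on $D$ and $0$ elsewhere, and put
\[
\cC(f_D)=\left\{\left(uf_D(x)+\tr_{\F_{q^m}/\F_q}(vx)\right)_{x\in\F_{q^m}^*}:\
u\in\F_q,\ v\in\F_{q^m}\right\}.
\]
Tao, Feng and Li \cite{TFL}, who also denote this code by $\cC(M_D)$, took $D$
to be a partial difference set. Their main theorem is as follows. (The terms are
recalled in Section \ref{sec:prelim}, and we use the numbering of the arXiv
version of \cite{TFL}.)\vspace*{10pt}

\begin{thm}\cite[Theorem 15]{TFL}\label{thm_TFL}
Suppose that $D\subseteq\F_{q^m}^*$ is an $\F_q^*$-invariant partial difference
set of size $k$ with restricted eigenvalues $\theta_1>0>\theta_2$, and put
$\theta_0=\max\{\theta_1,-\theta_2\}$. Assume that
\begin{enumerate}
\item[1)] $k-\theta_2\ne q^m$,
\item[2)] $k>\theta_1$ and $k>-(q-1)\theta_2$,
\end{enumerate}
and that at least one of the following holds:
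\begin{enumerate}
\item[3a)] $k<q^m+q\theta_2-(q-1)\theta_1$;
\item[3b)] $k>\max\{q\theta_0+\theta_1,\ q\theta_0-(q-1)\theta_2\}$;
\item[3c)] $q^{m-1}+\theta_2-\theta_1>\theta_0$.
\end{enumerate}
Then $\cC(f_D)$ is minimal.
\end{thm}\vspace*{10pt}

The proof in \cite{TFL} is the only one that we know. It starts from the
spanning criterion of \cite{LWC}, derives from it a criterion for $\cC(f_D)$,
and rewrites the latter in terms of characters. It then establishes two
character sum identities and estimates them in three ways, one for each of 3a),
3b), 3c).

Our main result, Theorem \ref{thm_main}, states that $\cC(f_D)$ is minimal
\textit{if and only if} 1) and 2) hold. It contains Theorem \ref{thm_TFL}, and
its proof starts from the definition of a minimal code. The key observation is
that if a nonlinear codeword is not minimal, then $D$ coincides with one
hyperplane outside another. This is incompatible with the fact that the
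hyperplanes missing the origin meet $D$ in only two possible numbers of points.
The linear codewords are immediate for $q>2$ and take one identity for $q=2$.
No result of \cite{TFL} is used. In Theorem \ref{thm_general} we also give a
direct proof of the other minimality criterion of \cite{TFL}, which concerns
arbitrary sets $D$.

Several ingredients come from earlier work. The relation between eigenvalues and
hyperplane sections is classical \cite{Delsarte,CK}. It was noted in
\cite[Remark 1]{TFL} that 2) means that $D$ meets every affine hyperplane, and
so is necessary. Direct comparisons of zero sets appear in Bonini and Borello
\cite{BB} and in Sorci \cite{Sorci}. Sorci's theorem is the closest to ours in
method: it gives minimality for a set of fewer than $(q-1)q^{m-2}$ points that
meets every affine hyperplane and lies in none. Wu, Lu and Cao
\cite[Section 4]{WLC} exploit scalar invariance by rescaling vectors, as we do.
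The pairing of two character sums in our binary case is the one behind the Walsh
transform criterion of Ding, Heng and Zhou \cite{DHZ}.

Section \ref{sec:prelim} fixes notation and interprets the conditions 1) and 2).
Section \ref{sec:main} contains the proofs of the two theorems, and Section
\ref{sec:concl} closes the paper.

\section{Preliminaries}
\label{sec:prelim}

In what follows $D$ is a subset of $\F_{q^m}^*$, and we write $f=f_D$, $k=|D|$
and $\overline D=\F_{q^m}^*\setminus D$. The set $D$ is
\textit{$\F_q^*$-invariant} if $\alpha D=D$ for all $\alpha\in\F_q^*$. Angle
brackets denote the span over $\F_q$.

\subsection{Linear forms and hyperplanes}

A \textit{form} is an $\F_q$-linear map $a:\F_{q^m}\to\F_q$, and we call $f$
\textit{linear} if it is a form. The forms are the maps
$x\mapsto\tr_{\F_{q^m}/\F_q}(vx)$. Hence we may regard the codewords of
$\cC(f)$ as the functions $uf+a$, where $u\in\F_q$ and $a$ is a form. All of
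them vanish at $0$, so the extra coordinate does not affect covering.

We abbreviate $\{x\in\F_{q^m}:a(x)=y\}$ to $\{a=y\}$, and similarly for several
equations, and we put $H_a=\{a=0\}$. The \textit{affine hyperplanes} are the
sets $\{a=y\}$ with $a\ne0$ and $y\in\F_q$. Prescribing the values of $s$
linearly independent forms determines a set of exactly $q^{m-s}$ points. With
$\psi$ the canonical additive character of $\F_q$, we define
\[
n(a)=|D\cap\{a=1\}|,\qquad \chi(a)=\sum_{x\in D}\psi(a(x)).
\]

\subsection{Partial difference sets}

Suppose that $D=-D$, and join $x,x'\in\F_{q^m}$ when $x-x'\in D$. If the
resulting graph is strongly regular (in particular, neither complete nor
edgeless), then $D$ is a \textit{partial difference set}, or PDS; see \cite{Ma}.
Such a graph has exactly two \textit{restricted eigenvalues}
$\theta_1>\theta_2$, that is, eigenvalues with an eigenvector orthogonal to the
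all-one vector \cite[Theorem 9.1.2]{BH}. The characters $x\mapsto\psi(a(x))$ are
an orthogonal basis of eigenvectors, with eigenvalues $\chi(a)$, and $a=0$ gives
the all-one vector. Therefore
\begin{equation}\label{eqn_two}
\{\chi(a):a\ne0\}=\{\theta_1,\theta_2\}.
\end{equation}
This is the only property of a PDS that the proof of Theorem \ref{thm_main}
needs.\vspace*{10pt}

\begin{lemma}\label{lem_sections}
Let $D$ be an $\F_q^*$-invariant PDS. On nonzero forms, $n(a)$ takes exactly two
values $n_1<n_2$, where $n_i=(k-\theta_i)/q$. Moreover, the conditions 1) and 2)
of Theorem \ref{thm_TFL} hold if and only if $f$ is constant on no affine
hyperplane.
\end{lemma}
\begin{IEEEproof}
Let $a\ne0$. By invariance, each $\{a=y\}$ with $y\ne0$ contains $n(a)$ points
of $D$, and so $H_a$ contains $k-(q-1)n(a)$. Since $\sum_{y\ne0}\psi(y)=-1$, we
get $\chi(a)=k-qn(a)$, and the first claim follows from Eqn.\ \eqref{eqn_two}.
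As $f(0)=0$, we also see that $f$ is constant on no affine hyperplane if and only
if
\begin{equation}\label{eqn_ni}
n_2<q^{m-1},\qquad n_1>0,\qquad k>(q-1)n_2 .
\end{equation}
The first of these is equivalent to $n_2\ne q^{m-1}$. Substituting
$n_i=(k-\theta_i)/q$ turns it into 1), and the other two into 2).
\end{IEEEproof}

\section{Minimality of the codes $\cC(f_D)$}
\label{sec:main}

The two subsections below are independent of each other.

\subsection{A criterion for an arbitrary set}

For a nonzero form $a$ and $y\in\F_q$, let $D_{y,a}=D\cap\{a=-y\}$. Let
$P_{y,a}$ be the space of forms that are constant on $D_{y,a}$ and zero on
$\overline D\cap H_a$. If $v$ is identified with the form
$x\mapsto\tr_{\F_{q^m}/\F_q}(vx)$ and $a$ corresponds to $z$, these are the sets
$D_{(y,z)}$ and $P_{(y,z)}$ of \cite{TFL}.\vspace*{10pt}

\begin{thm}\cite[Theorem 12]{TFL}\label{thm_general}
Suppose that $f$ is not linear. Then $\cC(f)$ is minimal if and only if
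$\langle\overline D\rangle=\F_{q^m}$ and, for all $y\in\F_q$ and $a\ne0$, we have
$D_{y,a}\ne\emptyset$ and $P_{y,a}\subseteq\langle a\rangle$.
\end{thm}
\begin{IEEEproof}
Each codeword has a unique expression $uf+b$. The codeword $f$ covers $uf+b$
exactly when $b$ vanishes on $\overline D$, so $f$ is minimal exactly when
$\overline D$ spans. It remains to consider $c=yf+a$ with $a\ne0$, whose zero
set in $\F_{q^m}^*$ is $D_{y,a}\cup(\overline D\cap H_a)$. If
$D_{y,a}=\emptyset$, then $c$ covers $f$ and is not minimal. Otherwise $c$
covers $uf+b$ exactly when $b$ is $-u$ on $D_{y,a}$ and zero on
$\overline D\cap H_a$. Thus $uf+b\mapsto b$ maps the codewords covered by $c$
bijectively onto $P_{y,a}$, and it maps $\langle c\rangle$ onto
$\langle a\rangle$. Hence $c$ is minimal exactly when
$P_{y,a}\subseteq\langle a\rangle$.
\end{IEEEproof}\vspace*{10pt}

The hypothesis that $f$ is not linear is implicit in \cite[Theorem 12]{TFL}, and
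it is needed. If $f$ is linear, then $\cC(f)$ has one nonzero weight and is
minimal, although $D$ misses a hyperplane.

\subsection{The case of a partial difference set}

We now prove Theorem \ref{thm_TFL} in the following stronger form.\vspace*{10pt}

\begin{thm}\label{thm_main}
For an $\F_q^*$-invariant PDS $D\subseteq\F_{q^m}^*$ of size $k$ with restricted
eigenvalues $\theta_1>0>\theta_2$, the following are equivalent:
\begin{enumerate}
\item[(A)] the code $\cC(f)$ is minimal;
\item[(B)] $k-\theta_2\ne q^m$, $k>\theta_1$ and $k>-(q-1)\theta_2$;
\item[(C)] the function $f$ is constant on no affine hyperplane.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
By Lemma \ref{lem_sections}, (B) and (C) are equivalent. Assume that they hold,
and suppose that $c'\preceq c$ for linearly independent codewords $c=uf-a$ and
$c'=u'f-b$. Put $t=q^{m-2}$. We derive a contradiction in two
cases.\vspace*{10pt}

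\noindent{\bf Case 1:} $u\ne0$. After rescaling $c$ and subtracting a multiple
of $c$ from $c'$, we may take $u=1$ and $u'=0$. Then $b\ne0$, and
$f(x)\ne a(x)$ for every $x\notin H_b$. Take such an $x$. If $a(x)=0$, then
$f(x)\ne0$, so $x\in D$. If $a(x)\ne0$, then the point $x'=a(x)^{-1}x\notin H_b$
has $f(x')\ne a(x')=1$, so $x\notin D$ by invariance. Hence
\begin{equation}\label{eqn_shape}
D\setminus H_b=H_a\setminus H_b .
\end{equation}
The forms $a,b$ are linearly independent, since otherwise $f$ would be constant
on $\{b=1\}$. Thus $n(b)=|\{a=0,\,b=1\}|=t$.

By Eqn.\ \eqref{eqn_shape}, at least one of $a,b$ vanishes at each point of $D$.
Therefore
\[
n(a+b)=n(a)+n(b).
\]
All three numbers are positive and belong to $\{n_1,n_2\}$, which forces
\[
n_1=n(a)=n(b)=t,\qquad n_2=2t .
\]
The equality $n(a)=t$ says that $D$ contains all of $\{a=1,\,b=0\}$, and so, by
invariance, all of $H_b\setminus H_a$. We now have
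\begin{equation}\label{eqn_sandwich}
(H_a\setminus H_b)\cup(H_b\setminus H_a)\ \subseteq\ D\ \subseteq\ H_a\cup H_b .
\end{equation}
By (C) there is a point $x_0\in D\cap H_{a+b}$. One of $a,b$ vanishes at $x_0$,
hence both do. Choose a form $e$ with $e(x_0)=1$. Then $a,b,e$ are linearly
independent, so $\{e=1\}$ meets each of $H_a$ and $H_b$ in $t$ points, and
$H_a\cap H_b$ in $t/q$ points, one of which is $x_0$. It follows from
\eqref{eqn_sandwich} that
\[
t\ \le\ 2(t-t/q)\ <\ n(e)\ \le\ 2t-t/q\ <\ 2t .
\]
This is impossible, as $n(e)\in\{t,2t\}$.\vspace*{10pt}

\noindent{\bf Case 2:} $u=0$. Here $a\ne0$ and $c'$ vanishes on $H_a$. A form
that vanishes on $H_a$ is a multiple of $a$, so $u'\ne0$ and we may take $u'=1$.
Then $f=b$ on $H_a$. By (C) there is a point $x_0\in D\cap H_a$, and
$b(x_0)=1$. For each $\alpha\in\F_q^*$ we get
$\alpha=b(\alpha x_0)=f(\alpha x_0)=1$. Hence $q=2$, the forms $a,b$ are
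linearly independent, and $D\cap H_a=\{a=0,\,b=1\}$. For every form $e$ we
obtain
\begin{equation}\label{eqn_binary}
\chi(e)+\chi(e+a)=2\sum_{x\in\{a=0,\,b=1\}}(-1)^{e(x)}=
\begin{cases}
0,&\text{if } e\notin\langle a,b\rangle,\\
-2t,&\text{if } e=b,\\
2t,&\text{if } e=0.
\end{cases}
\end{equation}
Since $0<n_1<n_2<2^{m-1}$ by \eqref{eqn_ni}, we have $m\ge3$, and some
$e\notin\langle a,b\rangle$ exists. As $\theta_1$ and $\theta_2$ are nonzero, the
first line of Eqn.\ \eqref{eqn_binary} gives $\theta_2=-\theta_1$. The second
line then gives $\theta_1=t$. The third reads $k\pm t=2t$, so either
$k=t=\theta_1$, or $k=3t$ and $k-\theta_2=2^m$. Both contradict (B). This proves
(A).\vspace*{10pt}

Conversely, suppose that (C) fails. Note that $f$ is not linear: otherwise $q=2$
and $D=\{f=1\}$, so that $\chi(a)\in\{0,-k\}$ for all $a\ne0$, contrary to
$\theta_1>0$. By invariance, there is a form $a\ne0$ such that $f=0$ on $H_a$,
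or $f=1$ outside $H_a$, or $f=0$ outside $H_a$. Accordingly $f\preceq a$, or
$a\preceq f$, or $f\preceq f-a$. As $f$ and $a$ are linearly independent, (A)
fails.
\end{IEEEproof}\vspace*{10pt}

The next example shows that invariance and (C) alone do not give
minimality.\vspace*{10pt}

\begin{example}
Let $q\ge3$ and $m\ge3$, let $a,b$ be linearly independent forms, and take
$D=(H_a\cup H_b)\setminus\{0\}$. Every affine hyperplane meets $D$, and one that
misses the origin has at most $2q^{m-2}<q^{m-1}$ points in $D$. Thus (C) holds.
However, $f-a$ covers $b$.
\end{example}\vspace*{10pt}

Put $N=\sqrt{q^m}$ and assume that it is an integer. A PDS with parameters
$(N^2,\,r(N-\epsilon),\,\epsilon N+r^2-3\epsilon r,\,r^2-\epsilon r)$ is of
\textit{Latin square type} if $\epsilon=1$, and of \textit{negative Latin square
type} if $\epsilon=-1$. Its restricted eigenvalues are $\epsilon(N-r)$ and
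$-\epsilon r$. Sufficient conditions for these types were given in
\cite[Theorem 19]{TFL} under the assumptions $m\ge4$ and $(m,q)\ne(4,2)$, which
were used there to verify 3c). Theorem \ref{thm_main} yields the exact
conditions.\vspace*{10pt}

\begin{cor}
Let $D$ be an $\F_q^*$-invariant PDS with the above parameters, where $0<r<N$.
If $\epsilon=1$, then $\cC(f)$ is minimal if and only if $r>1$ and $m\ge3$. If
$\epsilon=-1$, then $\cC(f)$ is minimal if and only if $r>(q-1)N/(N+q)$.
\end{cor}
\begin{IEEEproof}
For $\epsilon=1$, the numbers $k-\theta_2$, $k-\theta_1$ and $k+(q-1)\theta_2$
are $rN$, $(r-1)N$ and $r(N-q)$. For $\epsilon=-1$ they are $(r+1)N$, $rN$ and
$r(N+q)-(q-1)N$, and $r<N-1$ because the graph is not complete. In both cases
the first number is less than $N^2$, so (B) says that the other two are
positive.
\end{IEEEproof}

\section{Concluding Remarks}
\label{sec:concl}

We have reproved the theorem of Tao, Feng and Li from the definition of
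minimality and the fact that a PDS has two restricted eigenvalues. The argument
removes the hypotheses 3a)--3c) and turns the remaining ones into a
characterization. We claim no new codes: the construction, its weight
distribution and its use in secret sharing are all due to \cite{TFL}.

\end{document}
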